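# A converse to the Farber–Ranicki theorem on circle-valued Morse functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber and Ranicki counted the critical points of a circle-valued Morse function by a chain complex over a noncommutative localization. We supplement this complex with two pieces of 2-dimensional data. In dimension $m\ge 6$ the resulting necessary condition is also sufficient, for every fundamental group and every nonzero real cohomology class. It follows that the generalized Novikov inequality of index $i$ is always sharp for $4\le i\le m-4$. We show that sharpness can fail for $i=1,2,3$ and for the complementary indices.

## 1. Introduction

A real-valued Morse function on a closed manifold determines a free chain complex over the fundamental group ring, with one generator for each critical point. Lower bounds on the numbers of critical points follow by algebra. In high dimensions the process can be reversed, once the handles of index at most 2 and their duals are controlled by presentations of the fundamental group (Sharko [Sh]). This paper reverses the corresponding process for circle-valued functions.

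Let $M$ be a closed connected smooth $m$-manifold. Put $G=\pi_1(M)$ and $\Lambda=\mathbb Z[G]$, and let $\xi:G\to\mathbb R$ be a nonzero cohomology class. A *Morse form* is a closed 1-form $\omega$ with nondegenerate zeros, and $c_i(\omega)$ is the number of its zeros of index $i$. For integral $\xi$, the Morse forms in $\xi$ are the differentials of the Morse functions $M\to S^1$ in the corresponding homotopy class.

The Novikov ring $\widehat\Lambda$ consists of the sums $\sum n_gg$ having, for every $c$, only finitely many nonzero terms with $\xi(g)\ge c$. Such a sum is *negative* if $\xi(g)<0$ for all its nonzero terms, and a matrix is negative if its entries are. Let $\Sigma$ be the set of square matrices $1-A$ over $\Lambda$ with $A$ negative. The Cohn localization fits into ring morphisms
$$\Lambda\to\Sigma^{-1}\Lambda\to\widehat\Lambda .$$
When $\xi(G)=\mathbb Z$ and $\xi(z)=-1$, linearization of matrices identifies it with the ring of [FR], which inverts the matrices $1-ze$.

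Let $U$ be the subgroup of $K_1(\Sigma^{-1}\Lambda)$, respectively $K_1(\widehat\Lambda)$, generated by the units $\pm g$ and the matrices $1-A$ with $A$ negative over $\Lambda$, respectively $\widehat\Lambda$. A chain equivalence is *simple* if its torsion lies in $U$.

Farber and Ranicki [FR], following Novikov [N] and Pajitnov [P1], associated to a Morse function $f:M\to S^1$ a based free $\Sigma^{-1}\Lambda$-module chain complex. It has $c_i(f)$ generators in degree $i$ and is chain equivalent to $\Sigma^{-1}C(\widetilde M)$. Farber [F2] extended this to real classes. Ranicki [R] and Cornea and Ranicki [CR] compared the complex with the geometric Novikov complex.

Write $\nu_i(M,\xi)$ for the minimum of $c_i(\omega)$ over Morse forms in $\xi$. Write $\mu_i(M,\xi)$ for the minimum rank in degree $i$ of a finite free complex chain equivalent to $\Sigma^{-1}C(\widetilde M)$. The strongest of the generalized Novikov inequalities of [FR] is
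$$\nu_i(M,\xi)\ \ge\ \mu_i(M,\xi).$$

Converses have been proved for $m\ge6$ under finiteness hypotheses. Farber [F1] treated $G=\mathbb Z$, Pajitnov [P2] treated integral classes with finitely presented kernel, and Latour [La] treated nonsingular forms. The most general result is due to Schütz [Sc1]. It assumes that $\xi$ is *controlled 1-connected*, meaning that $\pm\xi$ both lie in the second Bieri–Neumann–Strebel–Renz invariant of $G$. Under this hypothesis, every complex in degrees $2,\dots,m-2$ of the correct simple chain homotopy type is approximately realized by a Morse form. Damian [D] showed that the hypothesis cannot be omitted from Latour's theorem.

Our result has no hypothesis on $G$ or on $\xi\neq0$. It uses the following notion.

**Definition 1.1.** A *$\xi$-skeleton* is a finite connected complex $K$ of dimension at most 2, with 2-cells attached along edge paths. It comes with a map $K\to M$ and a set of disjoint pairs of cells $(\tau,\sigma)$, where $\dim\tau=\dim\sigma+1$. Two conditions are required.

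* **(K1)** The morphism $\pi_1(K)\to G$ is onto. Its kernel is generated by the conjugates $wsw^{-1}$, with $\xi(w)\le0$, of finitely many elements $s$.
* **(K2)** The paired cells have lifts to the induced $G$-cover $\widetilde K$ with the following property. For each pair $(\tau,\sigma)$ the cell $\tilde\sigma$ occurs exactly once in the boundary of $\tilde\tau$. Every other occurrence there of a cell $g\tilde\sigma'$, where $(\tau',\sigma')$ is a pair of the same dimensions, has $\xi(g)<0$.

We write $c_i(K)$ for the number of unpaired $i$-cells.

For example, any finite presentation of $G$ gives a $\xi$-skeleton, in which the vertex is paired with a generator on which $\xi$ is nonzero.

Let $K$ be a $\xi$-skeleton and $K'$ a $(-\xi)$-skeleton. Poincaré duality gives chain maps
$$C(\widetilde K)\to C(\widetilde M)\to C(\widetilde K')^{m-*}.$$
For $m\ge6$ their composite is zero for reasons of degree. Let $C(M;K,K')$ be the total complex, so that
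$$C(M;K,K')_i=C_{i-1}(\widetilde K)\oplus C_i(\widetilde M)\oplus C^{m-i-1}(\widetilde K').$$

**Main Theorem.** *Let $m\ge6$. There is a Morse form $\omega$ in the class $\xi$ with $c_i(\omega)=c_i$ for all $i$ if and only if there exist a $\xi$-skeleton $K$, a $(-\xi)$-skeleton $K'$, and a based f.g. free $\Sigma^{-1}\Lambda$-module chain complex $D$ concentrated in degrees $2,\dots,m-2$, such that*

*(i) $c_i=c_i(K)+\operatorname{rank}D_i+c_{m-i}(K')$ for all $i$,*

*(ii) $D$ is simple chain equivalent to $\Sigma^{-1}C(M;K,K')$.*

*The same holds with $\widehat\Lambda$ in place of $\Sigma^{-1}\Lambda$.*

The "only if" part refines the theorem of [FR], which is recovered by eliminating the paired cells and reassembling the three complexes. The "if" part shows that there are no further restrictions.

**Corollary 1 (Sharpness of the generalized Novikov inequalities).** *Let $m\ge 6$, and let $D$ be any finite free complex chain equivalent to $\Sigma^{-1}C(\widetilde M)$. There is a Morse form $\omega$ in $\xi$ with $c_0(\omega)=c_m(\omega)=0$ and with $c_i(\omega)=\operatorname{rank}D_i$ for all $4\le i\le m-4$. In particular*
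$$\nu_i(M,\xi)=\mu_i(M,\xi)\qquad(4\le i\le m-4).$$

Let $\nu(M,\xi)$ be the minimum total number of zeros of a Morse form in $\xi$. Let $\mu(M,\xi)$ be the minimum total rank of a based complex simple chain equivalent to $\Sigma^{-1}C(\widetilde M)$.

**Corollary 2.** *Let $m\ge6$. The set of sequences $(c_0(\omega),\dots,c_m(\omega))$, with $\omega$ a Morse form in $\xi$, depends only on the simple homotopy type of $(M,\xi)$. If $G$ has a presentation with $a$ generators and $b$ relators, then*
$$\mu(M,\xi)\le\nu(M,\xi)\le\mu(M,\xi)+4(a+b-1).$$

The range in Corollary 1 is the best possible, so the skeleta cannot be dispensed with.

**Theorem 1.2.** *Let $m\ge6$ and $i\in\{1,2,3,m-3,m-2,m-1\}$. There are a closed $m$-manifold $M$ and an integral class $\xi$ with $\nu_i(M,\xi)>\mu_i(M,\xi)$. Moreover, there is one example in which $\Sigma^{-1}C(\widetilde M)$ is contractible, although every Morse function $M\to S^1$ in the class $\xi$ has critical points of each of the indices $2,3,m-3,m-2$.*

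The earlier converses perform the Whitney trick in the leaves of $\omega$, which is where their hypothesis is needed. We work instead in the level sets of a real-valued function, whose critical points are grouped into blocks generalizing the round handles of Asimov [A]. The blocks are cancelled only at the end. The cutting construction in section 3 is a geometric form of that in [FR], and the truncation of basis changes in section 2 is the device of [P2], [La] and [Sc1]. Condition (K1) is modelled on [BNS]. We make no claim in dimensions $m\le5$.

In Theorem 1.2 the failure in indices 1 and 2 is of a known kind ([D], [BGGL]). The new case is index 3, a circle-valued analogue of Wall's $D(2)$ problem, for which counterexamples are now known (see [BBMN]). Its proof uses the groups of Bestvina and Brady [BB] and a degree argument in the manner of Gerstenhaber and Rothaus [GR]. As we recall it, small $SU(2)$-labellings of a Bestvina–Brady complex are also the tool in the counterexample [O] to the Eilenberg–Ganea conjecture. We claim no priority for that idea, and we use no result of [O] or [BBMN].

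## 2. Chain complexes over the localization

This section contains the algebra needed in section 4. All complexes are finite complexes of f.g. free modules. Our rings map to nonzero commutative rings, so ranks are well defined. An *elementary complex* is the identity map of a based module of rank one, placed in two adjacent degrees.

The first lemma is the Deformation Lemma of [FR], taken one degree at a time.

**2.1. Elimination Lemma.** *Let $C$ be a based complex in which*
$$d=\begin{pmatrix}c&a\\ b&e\end{pmatrix}:C_{i+1}=B^+\oplus F_{i+1}\to C_i=B^-\oplus F_i ,$$
*with $c$ invertible. Delete $B^+$ and $B^-$, replace $e$ by $e-bc^{-1}a$, and keep the other remaining components of the differential. The resulting complex is chain equivalent to $C$, with torsion $\pm[c]$.*

*Proof.* It is the quotient of $C$ by the contractible subcomplex $B^+\to d(B^+)$. ∎

**2.2. Folding Lemma.** *Let $m\ge6$, and let $C$ be a based complex which is chain equivalent to a complex concentrated in degrees $2,\dots,m-2$. Then $C$ is simple chain equivalent to a complex concentrated in these degrees, with the same total rank as $C$ and the same ranks in degrees $4,\dots,m-4$.*

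*Proof.* If the lowest degree of $C$ is $j<2$, then $d:C_{j+1}\to C_j$ has a section $s$. Form the mapping cone of the chain map $(s,1)$ from $(1:C_j\to C_j)$ to $C$. Apply 2.1 to the identity block in degrees $j+1,j$. The effect is to move $C_j$ to degree $j+2$.

Dually, a highest module in degree $j>m-2$ can be moved to degree $j-2$. Repeat these moves. ∎

**Theorem 2.3.** *Let $E$ be a based $\Lambda$-complex and $D$ a based $\widehat\Lambda$-complex, both concentrated in degrees $2,\dots,m-2$. Suppose that $\widehat\Lambda\otimes E$ is simple chain equivalent to $D$. Allow the following operations on $E$: adding elementary complexes in this range, multiplying basis elements by $\pm g$, and elementary changes of basis over $\Lambda$. Then one can obtain based splittings*
$$E_i=B^+_{i-1}\oplus F_i\oplus B^-_i,\qquad\operatorname{rank}F_i=\operatorname{rank}D_i ,$$
*in which each component $B_i^+\to B_i^-$ of the differential belongs to $\Sigma$.*

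*Proof.* Let $\phi:\widehat\Lambda\otimes E\to D$ be the equivalence. For $2<i\le m-2$, add $\operatorname{rank}D_i$ elementary complexes to $E$ in degrees $i,i-1$, and map them to $D$ by $(1,d)$. Now $\phi$ is onto in degrees $i>2$. It is also onto in degree 2, since it is onto on $H_2$.

The kernel of $\phi$ is a contractible complex of stably free modules, and it splits off. After adding further elementary complexes we therefore have an isomorphism
$$A:\widehat\Lambda\otimes E\to D\oplus T,\qquad\sum(-1)^i[A_i]\in U,$$
with $T$ a sum of elementary complexes.

We may add elementary complexes in degrees $i+1,i$ to both sides and extend $A$ by $(Q,Q)$, for any invertible matrix $Q$. This adds $[Q]$ to both $[A_{i+1}]$ and $[A_i]$. Working downwards, we arrange that $[A_i]=0$ for $i>2$. Then $[A_2]\in U$.

The matrices $1-(\text{negative})$ of a given size over $\widehat\Lambda$ form a group. Hence $[A_2]=[\pm g]+[Q]$ for one such matrix $Q$. Remove $[\pm g]$ by rescaling a basis element of $E_2$. Next add elementary complexes in degrees $3,2$ to $E$, add the two-term complex with differential $Q^{-1}$ to $T$, and extend $A$ by $(1,Q^{-1})$.

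Now all $[A_i]$ vanish, and $T$ is a sum of two-term complexes with differentials $1-(\text{negative})$. After a last stabilization, each $A_i$ is a product of elementary matrices over $\widehat\Lambda$.

Discard from the off-diagonal entries of these elementary matrices all terms with $\xi(g)<-t$. This gives products $A_i'$ of elementary matrices over $\Lambda$. As $t\to\infty$, we have $A'_i\to A_i$ and $(A'_i)^{-1}\to A_i^{-1}$. So for large $t$ the matrices $A'd_E(A')^{-1}$, which have entries in $\Lambda$, differ from $d_D\oplus d_T$ by negative matrices. The splitting of $D\oplus T$ gives the required splitting of $E$. ∎

## 3. Paired Morse functions

We now translate the problem into one about real-valued functions. A *gradient* means a descending pseudo-gradient, and $W^u(p)$ is the unstable manifold of $p$, of dimension $\operatorname{ind}p$.

**Definition 3.1.** A *$\xi$-paired Morse function* is a Morse function $\varphi:M\to\mathbb R$ with a Morse–Smale gradient $v$ and a set of disjoint pairs $(p,q)$ of critical points, where $\operatorname{ind}p=\operatorname{ind}q+1$. We call $p$ the *upper* and $q$ the *lower* member. The paired points are required to have lifts to $\widetilde M$ such that, for each pair $(p,q)$:

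* there is exactly one trajectory from $\tilde p$ to $\tilde q$;
* every other trajectory from $\tilde p$ to a point $g\tilde q'$, with $q'$ a lower member of the same index as $q$, has $\xi(g)<0$.

Reversing the gradient turns a $\xi$-paired function into a $(-\xi)$-paired function.

We use two facts about a Morse function $F$ with a gradient $v$, in the form given by Laudenbach.

**Lowering** ([L1], Lemma 2.1). Suppose that $W^u(p)$ contains a closed disc of full dimension with boundary in a level $F=c<F(p)$. Then $F(p)$ can be lowered to any value in $(c,F(p))$, by a modification in an arbitrarily small neighbourhood of the disc which keeps $v$ as a gradient.

**Cancellation** ([L2]). Suppose that $W^u(p)$ and $W^s(q)$ meet transversely in a single trajectory, and that all other trajectories from $p$ cross the level $F(q)-\epsilon$. Then $p$ and $q$ can be removed, without creating critical points, by a modification in an arbitrary neighbourhood of the closure of $W^u(p)\cap\{F\ge F(q)-\epsilon\}$.

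Both statements concern only a neighbourhood of a compact set, so they may be applied in $\widetilde M$.

**Theorem 3.2.** *There is a Morse form in $\xi$ with $c_i$ zeros of index $i$, for all $i$, if and only if there is a $\xi$-paired Morse function with $c_i$ unpaired critical points of index $i$, for all $i$.*

*Proof.* Let $(\varphi,v)$ be $\xi$-paired, and choose lifts of the unpaired points too. For a large constant $C$ put
$$a(\tilde x)=2iC,\qquad a(\tilde q)=(2i+1)C,\qquad a(\tilde p)=(2i+1)C+1,$$
where $x$ is unpaired of index $i$ and $(p,q)$ is a pair of indices $(i+1,i)$. Extend by $a(gy)=a(y)+\xi(g)$.

The trajectories of $v$ have bounded length, so only finitely many critical points of $\widetilde M$ are reached from a given one. A trajectory lowers the index. It therefore lowers the coefficient of $C$, unless it goes from an upper member to a lower member of the next index. In that case Definition 3.1 applies. So for large $C$:

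* $a$ strictly decreases along all trajectories;
* for each pair, every trajectory from $\tilde p$, other than the one to $\tilde q$, ends at a point $y$ with $a(y)<a(\tilde q)$.

Choose a closed form in $\xi$ which vanishes near the critical points of $\varphi$, and let $F_\xi$ be a primitive on $\widetilde M$. For large $\lambda$ the function $F=F_\xi+\lambda\varphi$ is Morse with gradient $v$, and $F(gx)=F(x)+\xi(g)$. Add a constant so that $F>a$ at all critical points.

Lower the critical values to the values $a$, in order of increasing index. This is possible because, when we come to $\tilde x$, all trajectories from it end strictly below $a(\tilde x)$. Each modification is supported near a compact subset of $W^u(\tilde x)$. That set is disjoint from its translates, so the modification can be made equivariantly.

Every pair $(\tilde p,\tilde q)$ now satisfies the hypothesis of Cancellation for small $\epsilon$. The closure of $W^u(\tilde p)\cap\{F\ge F(\tilde q)-\epsilon\}$ is a compact subset of $W^u(\tilde p)\cup W^u(\tilde q)$. These compact sets and all their translates are pairwise disjoint, and they contain no other critical points. Cancel all the pairs equivariantly. Then $dF$ descends to the required Morse form.

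Conversely, let $\omega$ be a Morse form in $\xi$, with a gradient $v$ and a primitive $F$ on $\widetilde M$. Choose $f:M\to\mathbb R/\ell\mathbb Z$, onto on $\pi_1$, such that $df=\omega$ near the zeros and
$$\omega(v)\le\tfrac12df(v)<0$$
elsewhere. If $\xi(G)$ is cyclic, take $df=\omega$. Otherwise take a close approximation to $\omega$ with rational periods.

We may assume that $N=f^{-1}(0)$ is a regular level. Take a thin collar $N\times[-3\rho,3\rho]$, with second coordinate $s=f$, and rescale $v$ to equal $-\partial_s$ there.

Choose a Morse function $\varphi_N$ on $N$ with a Morse–Smale gradient $v_N$ whose trajectories have very small diameter. The handle decomposition of a fine triangulation provides one, since a trajectory meets at most $m$ handles.

Outside the collar let $\varphi$ be the lift of $f$ with values in $(0,\ell)$. On the collar replace the function and the field by
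$$\varphi=\beta(s)+\eta\chi(s)\varphi_N,\qquad v=-\beta'(s)\partial_s+\chi(s)v_N .$$
Here $\beta=s+\ell$ near $-3\rho$ and $\beta=s$ near $3\rho$. The only critical points of $\beta$ are a nondegenerate maximum at $-\rho$ and a nondegenerate minimum at $\rho$. The cutoff $\chi\geq 0$ equals 1 on $[-2\rho,2\rho]$ and vanishes near the ends, and $\eta>0$ is small.

Then $\varphi$ is Morse with gradient $v$. Its critical points are the zeros of $\omega$, together with a pair
$$p_y=(y,-\rho),\qquad q_y=(y,\rho)$$
of indices $(i+1,i)$ for each critical point $y$ of $\varphi_N$ of index $i$.

The connections lying in $|s|\le\rho$ are transverse, since the flow there is a product. All other connections pass outside the collar. A small perturbation outside the collar therefore makes $v$ Morse–Smale, while keeping $\omega(v)\le\frac13df(v)$ there.

Choose lifts $\tilde q_y$ for which the numbers $F(\tilde q_y)$ lie in an interval of length $\ell/20$. They can be made equal if $\xi(G)$ is cyclic, and otherwise $\xi(G)$ is dense. Let $\tilde p_y$ be joined to $\tilde q_y$ by the short trajectory $\{y\}\times(-\rho,\rho)$.

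Suppose $y,y'$ have the same index. A trajectory from $p_y$ to $q_{y'}$ within $|s|\le\rho$ projects to a trajectory of $v_N$, so it is the short one. Any other trajectory leaves the collar at $s=-3\rho$ and re-enters it at $s=3\rho$. Between these moments $F$ decreases by at least $\ell/4$, if $\rho$ is small.

By our choices of $\rho$ and $v_N$, we may assume that $F$ varies by at most $\ell/20$ on each of the two collar portions, and on the short trajectory. If the lifted trajectory ends at $g\tilde q_{y'}$, then
$$\xi(g)=F(g\tilde q_{y'})-F(\tilde q_{y'})\le-\ell/4+4\ell/20<0 .$$
So $\varphi$ is $\xi$-paired. ∎

With suitable orientations, the pairs of indices $(i+1,i)$ form a block in $\Sigma$ in the Morse complex of $\varphi$. Applying 2.1 to all these blocks gives a complex with $c_i$ generators in degree $i$, simple chain equivalent to $\Sigma^{-1}C(\widetilde M)$. This recovers the theorem of [FR].

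## 4. The skeleta and the proof of the Main Theorem

From now on $m\ge6$.

**Lemma 4.1.** *Let $\Gamma\to G$ be onto, with kernel $P$ normally generated by $s_1,\dots,s_k$. Then (K1) holds for $\Gamma\to G$ if and only if each $s_j$ is a product of elements $ws_l^{\pm1}w^{-1}$ with $\xi(w)<0$. Moreover, (K1) passes to every quotient of $\Gamma$ through which $\Gamma\to G$ factors.*

*Proof.* Let $P_t$ be generated by the elements $ws_lw^{-1}$ with $\xi(w)\le t$. If (K1) holds, its finitely many elements lie in some $P_t$, so $P=P_t$. Conjugation then gives $P=P_t$ for every $t$.

Conversely, suppose all $s_j$ lie in $P_{-\kappa}$, with $\kappa>0$. Then $P_t\subset P_{t-\kappa}$ for every $t$, and so $P=P_0$. The last assertion is immediate from (K1). ∎

**Lemma 4.2.** *(i) Skeleta $K,K'$ can be thickened to disjoint handlebodies $H,H'\subset M$, with one $i$-handle for each $i$-cell. The attaching spheres meet the belt spheres exactly as prescribed by the boundaries of the cells.*

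*(ii) Given such handlebodies, put $W=M\setminus\operatorname{int}(H\cup H')$, $V=\partial H$ and $V'=\partial H'$. These manifolds are connected, with $\pi_1(W)=G$, $\pi_1(V)=\pi_1(K)$ and $\pi_1(V')=\pi_1(K')$. The complex $C(\widetilde W,\widetilde V)$ is simple chain equivalent to $C(M;K,K')$.*

*Proof.* (i) Embed and thicken the 1-skeleta. In the boundaries choose disjoint circles which cross the belt spheres according to the attaching paths. The maps of the 2-cells give discs in $M$ bounded by these circles. By general position the discs can be pushed off the 1-handlebodies and made embedded and disjoint. Thicken them.

(ii) The assertions about connectivity and fundamental groups follow from general position.

Changing either map in the definition of $C(M;K,K')$ by a chain homotopy changes the total complex by a triangular isomorphism. No extra term appears, since every map of degree one from $C(\widetilde K)$ to $C(\widetilde K')^{m-*}$ is zero. We may therefore compute using a handle decomposition of $M$ which begins with $H$ and ends with the dual decomposition of $H'$.

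Then $C(\widetilde K)$ is a based subcomplex of $C(\widetilde M)$, and $C(\widetilde K')^{m-*}$ is a based quotient complex. The remaining subquotient is $C(\widetilde W,\widetilde V)$. Now apply 2.1 to the identity blocks. ∎

The next lemma replaces the Whitney trick for belt spheres of codimension 2.

**4.3. Isotopy Lemma.** *Let $Y$ be a closed connected manifold of dimension at least 5 with $\pi_1(Y)=G$. Let $T=T_1\sqcup\dots\sqcup T_k$ be a union of framed spheres of codimension 2, such that $\pi_1(Y\setminus T)\to G$ satisfies (K1). Let $S=S_1\sqcup\dots\sqcup S_k$ be a union of embedded 2-spheres. Suppose that, for given lifts, the matrix of intersection numbers over $\Lambda$ belongs to $\Sigma$.*

*Then $S$ can be isotoped so that each $\widetilde S_j$ meets $\widetilde T_j$ transversely in one point, and otherwise meets only spheres $g\widetilde T_l$ with $\xi(g)<0$.*

*Proof.* The kernel of $\pi_1(Y\setminus T)\to G$ is normally generated by meridians $s_j$, which we base according to the lifts $\widetilde T_j$. The relations of Lemma 4.1 give planar surfaces in $Y\setminus T$. Cap them with meridian discs and lift. We obtain maps $\sigma_j:S^2\to\widetilde Y$ having exactly the intersection pattern required of $\widetilde S_j$. Orient $\sigma_j$ so that its point on $\widetilde T_j$ counts $+1$.

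Let $\iota:\pi_2(\widetilde Y)\to\Lambda^k$ be given by the intersection numbers with $T$. The rows $\iota(\sigma_j)$ form a matrix $1-A\in\Sigma$.

Let $\mathcal N\subset\pi_2(\widetilde Y)$ be the set of classes represented by transverse spheres which meet only spheres $g\widetilde T_l$ with $\xi(g)<0$. It is a subgroup, since spheres can be joined by arcs avoiding $\widetilde T$. It contains $g\sigma_l$ whenever $\xi(g)<0$.

We claim that $\tau\in\mathcal N$ whenever $\iota(\tau)$ is negative. Represent $\tau$ by a transverse sphere. An intersection with $g\widetilde T_l$ can be removed by tubing the sphere into $\pm g\sigma_l$ along an arc in $g\widetilde T_l$. The new intersections lie on spheres $g'\widetilde T_{l'}$ with $\xi(g')\le\xi(g)-\kappa$, for a fixed $\kappa>0$. So finitely many such steps give
$$\tau+\sum\lambda_l\sigma_l\in\mathcal N,\qquad\lambda=(\lambda_l)\in\Lambda^k .$$
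Applying $\iota$ shows that $\lambda(1-A)$ is negative. Multiplication by $1+A+A^2+\cdots$ shows that $\lambda$ is negative. Thus $\sum\lambda_l\sigma_l\in\mathcal N$, which proves the claim.

In particular $[\widetilde S_j]-\sigma_j\in\mathcal N$. So $S$ is homotopic to a union $S'$ of spheres with the required intersections. By general position $S'$ is embedded.

If $\dim Y\ge6$, a generic homotopy from $S'$ to $S$ is an isotopy. If $\dim Y=5$, it is an isotopy apart from finitely many crossings of two sheets. Each crossing is a finger move, supported in an arbitrarily thin neighbourhood of an arc.

Pull the first finger move back to $S'$ by the ambient isotopy which precedes it. Move its arc off $T$, which is possible in codimension 2. Performing this finger move on $S'$ leaves the intersections with $\widetilde T$ unchanged. The result is joined to $S$ by a homotopy with one crossing fewer. The lemma follows by induction. ∎

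*Proof of the Main Theorem.* Suppose first that $\omega$ is given, and take the paired function of Theorem 3.2. Arrange its handles by increasing index. Within each index put the upper members first, then the unpaired handles, then the lower members.

Let $H$ consist of all handles of index at most 2, except the lower members of index 2. Define $H'$ in the same way for the reversed function. The cores of $H$ and $H'$ give complexes $K$ and $K'$, and Definition 3.1 gives (K2) for both.

The morphism $\pi_1(K)=\pi_1(V)\to G$ is onto. Its kernel is normally generated by the attaching circles $s_j$ of the lower members of index 2, which we base according to their lifts.

Consider the attaching sphere of the 3-handle paired with the $j$-th of these handles. Remove small discs around its intersections with their belt spheres, and let the rest flow down to $V$. This planar surface expresses $s_j$ as a product of conjugates $ws_l^{\pm1}w^{-1}$ with $\xi(w)<0$. Lemma 4.1 gives (K1). The same argument applies to $K'$.

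Eliminate the pairs from $\Sigma^{-1}C(\widetilde W,\widetilde V)$ by 2.1. The resulting complex $D$ satisfies (i), and it satisfies (ii) by Lemma 4.2. In addition $D_2=D_{m-2}=0$. Tensoring with $\widehat\Lambda$ gives the version over the completion.

Conversely, let $K,K',D$ be given. We may assume that $D$ is defined over $\widehat\Lambda$. Form $H,H',W$ as in Lemma 4.2.

The pairs $(W,V)$ and $(W,V')$ are 1-connected. By handle trading ([W]; compare [Mi], §8), $W$ has a handle decomposition on $V$ with indices in $2,\dots,m-2$. Apply Theorem 2.3 to its chain complex over $\Lambda$. The operations in that theorem are realized by births of cancelling handles, changes of lifts and orientations, and handle slides. The slides are available because each relevant level set is connected and its fundamental group maps onto $G$.

We obtain a decomposition of $W$ with $\operatorname{rank}D_i$ unpaired $i$-handles. The pairs of indices $(i+1,i)$ have their incidence matrix in $\Sigma$. It remains to make these algebraic incidences geometric.

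Let $Y_i$ be the level between the $i$-handles and the $(i+1)$-handles, for $2\le i\le m-3$. It has fundamental group $G$. There are three cases.

* If $3\le i\le m-4$, the attaching and belt spheres in $Y_i$ have dimension and codimension at least 3. The Whitney trick removes any two intersection points of opposite signs carrying the same element of $G$. The remaining intersections satisfy Definition 3.1.
* If $i=2$, let $T\subset Y_2$ be the union of the belt spheres of the paired 2-handles. Then $\pi_1(Y_2\setminus T)$ is the quotient of $\pi_1(V)$ by the attaching circles of the unpaired 2-handles. It satisfies (K1) by Lemma 4.1. Apply 4.3 to the attaching spheres of the corresponding 3-handles.
* If $i=m-3$, apply the preceding case to the dual decomposition, using $K'$ and $-\xi$.

Each isotopy is realized by changing the gradient in a collar of $Y_i$. This leaves the trajectories between other consecutive indices unchanged, so the three cases do not interfere, even when $m=6$.

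Combine the decompositions of $H$, $W$ and $H'$, and perturb the gradient slightly to make it Morse–Smale. The transverse intersections just arranged persist, as do those in $H$ and $H'$ given by (K2). We have a $\xi$-paired Morse function with the numbers of unpaired points specified in (i). Theorem 3.2 completes the proof. ∎

*Proof of the Corollaries.* Let $K=K'$ be the complex of a presentation of $G$ with $a$ generators and $b$ relators. Pair its vertex with a generator on which $\xi\ne0$. There are $a+b-1$ unpaired cells, all of dimension 1 or 2.

Let $D$ be a based complex chain equivalent to $\Sigma^{-1}C(\widetilde M)$. By 2.1 and the mapping cone construction, $\Sigma^{-1}C(M;K,K')$ is equivalent to a complex $D'$ obtained from $D$ by adding $2(a+b-1)$ generators in degrees $2,3,m-3,m-2$. This equivalence is simple if the given one is.

As shown in the preceding proof, $C(M;K,K')$ is equivalent to a complex concentrated in degrees $2,\dots,m-2$. So 2.2 applies to $D'$. Any remaining torsion can be cancelled by adding an invertible matrix, regarded as a complex in degrees $3,2$. The ranks in degrees $4,\dots,m-4$ have not changed, and the Main Theorem gives Corollary 1.

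If the given equivalence is simple, no matrix is needed. The resulting form then has $\sum_i\operatorname{rank}D_i+4(a+b-1)$ zeros. This is the upper bound in Corollary 2, and the lower bound was noted at the end of section 3.

Finally, a simple homotopy equivalence of closed manifolds carries skeleta to skeleta and preserves the fundamental class up to sign. It therefore preserves the simple chain homotopy type of $C(M;K,K')$. ∎

## 5. The exceptional indices

Let $L$ be a finite acyclic 2-dimensional flag complex with a nontrivial morphism $\varrho:\pi_1(L)\to SU(2)$. For example, take a flag triangulation of the complex of the presentation $\langle x,y\mid x^3=y^5=(xy)^2\rangle$ of the binary icosahedral group.

Let $G$ be the right-angled Artin group of $L$, and put $\xi(v)=1$ for each standard generator $v$. Let $X$ be the Salvetti complex of $G$. We use the following facts.

* The universal cover $\widetilde X$ is a 3-dimensional CAT(0) cube complex, and $\ker\xi$ is finitely generated [BB].
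* The group $G$ is residually finite.
* The Whitehead group of $G$ vanishes, since $X$ is a finite nonpositively curved complex [Hu].
* The Whitehead group of any group maps onto $K_1(\widehat\Lambda)/U$ [Sc2]. Hence $K_1(\widehat\Lambda)=U$ here.

**Proposition 5.1.** *There is no finite connected 2-complex $K$ with a morphism $\pi_1(K)\to G$ satisfying (K1) and with $H_*(K;\widehat\Lambda)=0$.*

*Proof.* Suppose that $K$ exists.

*Step 1. A presentation.* Collapse a maximal tree and change the free basis. We obtain a presentation of $\pi_1(K)$ with generators $t,x_1,\dots,x_n$ and relators $r_i$, where $\xi(t)=1$ and $\xi(x_j)=0$.

The element $t-1$ is a unit of $\widehat\Lambda$. By 2.1 and acyclicity, the Fox matrix $J=(\partial r_i/\partial x_j)$ is square and invertible over $\widehat\Lambda$.

Stabilize $J$ by adding generators $x_j$ with relators $x_j$. Since $[J]\in U$, it can then be brought to the form $1-(\text{negative})$ by multiplying a row by some $\pm g$ and applying elementary row operations over $\widehat\Lambda$. Truncating as in Theorem 2.3, we can use operations over $\Lambda$. These are realized by inverting, conjugating and multiplying relators. So we may assume that $J\in\Sigma$.

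Write $G=\langle t,x_j\mid r_i,s_l\rangle$, with finitely many words $s_l$. By Lemma 4.1 there are identities in the free group which say:

$(*)$ each $s_l$ is a product of conjugates of the $r_i^{\pm1}$ and of conjugates $ws_{l'}^{\pm1}w^{-1}$ with $\xi(w)<0$.

Choose an integer $B\ge1$ with three properties:

* the words $r_i,s_l$, and chosen words for all the elements $v(v')^{-1}$, have length at most $B$;
* all conjugating words in $(*)$ satisfy $|\xi|\le B$;
* the elements $t^kx_jt^{-k}$ with $0\le k\le2B$ generate $\ker\xi$.

For $2B<k\le3B$, fix a relation of $G$ expressing $t^kx_jt^{-k}$ in terms of these generators of $\ker\xi$. Write each such relation as a product of conjugates of the $r_i^{\pm1}$ and $s_l^{\pm1}$. Let $B'\ge3B$ bound $|\xi|$ on all the conjugating words used.

*Step 2. An estimate.* Let $Q$ be a quotient of $G$ on which $\xi$ is defined and has finite kernel. The *edges* are the pairs $(g,y)$ with $g\in Q$ and $y\in\{t,x_j\}$. The *cells* are the pairs $(g,\rho)$ with $\rho\in\{r_i,s_l\}$. In both cases the *height* is $\xi(g)$.

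A *labelling* $a$ assigns to each edge an element of $SU(2)$, regarded as a unit quaternion. Write $a(g,w)$ for the product of the labels along the path spelling $w$ from $g$. We repeatedly use that $|a-1|$ is invariant under conjugation and that $|ab-a'b'|\le|a-a'|+|b-b'|$.

Fix a labelling $A$ and an integer $T\ge B+B'$. Let $\eta$ be the supremum of $|A-1|$ over all edges. Let $\delta$ be the supremum of $|A(g,\rho)-1|$ over the cells of height at most $B'$. Thus $\delta\le B\eta$.

A *solution* is a labelling $a$ which agrees with $A$ except on the $x$-edges of height in $[0,T]$, and which satisfies
$$a(g,r_i)=1\qquad(0\le\xi(g)\le T).$$
Let $u$ be the maximum of $|a-A|$ on edges of height at most $2B$. We claim that there is $C\ge1$, independent of $Q,A,T$, such that every solution satisfies
$$|a(g,\rho)-1|\le C^{1+\max(\xi(g),0)}(\delta+u)\qquad(\xi(g)\le T-B),\tag{1}$$
$$u\le C(\delta+\eta u+u^2).\tag{2}$$

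On cells of height at most $B$, the left side of (1) is at most $\delta+Bu$. On the higher $r$-cells it vanishes. For an $s$-cell of height $k\in(B,T-B]$, the identity $(*)$ involves only $r$-cells of height in $[0,T]$ and $s$-cells of height less than $k$. So (1) follows by induction.

By (1), both $a$ and $A$ satisfy the relations fixed at the end of Step 1, based at points of height 0, up to an error $O(\delta+u)$. Each of these relations expresses an $x$-edge of height in $(2B,3B]$ in terms of $t$-edges and $x$-edges of height at most $2B$. Hence the difference $e=a-A$ is $O(\delta+u)$ on all edges of height at most $3B$. On those edges both labellings are within $O(\eta+u)$ of 1.

Write $J_{ij}=\sum_hJ_{ij}(h)h$. For $0\le\xi(g)\le2B$, telescoping the difference of the two products gives
$$a(g,r_i)-A(g,r_i)=\sum_{j,h}J_{ij}(h)\,e(gh,x_j)+O\big((\eta+u)(\delta+u)\big).$$
The left side has absolute value at most $\delta$. Since $J\in\Sigma$, the sum is $e(g,x_i)$ plus terms of smaller height. Also $e$ vanishes at negative heights. Induction over the heights $0,\dots,2B$ gives (2).

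Put $\epsilon=1/(4C)$ and $\eta_0=\epsilon/(4BC)$. By (2),
$$\eta\le\eta_0\ \text{ and }\ u\le\epsilon\quad\Longrightarrow\quad u\le2C\delta\le\epsilon/2 .\tag{3}$$

*Step 3. If $\eta\le\eta_0$, there is a solution with $u\le2C\delta$.* Join each label of $A$ to 1 by a shortest arc. This gives labellings $A_\tau$, for $0\le\tau\le1$, with $A_0=1$, $A_1=A$ and $|A_\tau-1|\le\eta_0$.

Let $\mathcal E$ be the finite set of $x$-edges of height in $[0,T]$. Write the unknown labels as $a=bA_\tau$, with $b\in SU(2)^{\mathcal E}$. The equations take the form $\Phi_\tau(b)=1$, for a continuous family of smooth maps
$$\Phi_\tau:SU(2)^{\mathcal E}\to SU(2)^{\mathcal E}.$$
The open set $\Omega=\{u<\epsilon\}$ is independent of $\tau$ in these coordinates. By (3), there is no solution on its boundary. So the mod 2 degree of $\Phi_\tau|\Omega$ over 1 is independent of $\tau$.

At $\tau=0$ the point $b=1$ is a solution. It is nondegenerate, because the derivative given by $J$ is unitriangular with respect to height.

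Conjugation by the quaternion $\mathbf i$ is an involution which preserves $\Omega$ and commutes with $\Phi_0$. Its fixed set is $U(1)^{\mathcal E}$. On this torus $\Phi_0$ is a unitriangular homomorphism, so 1 is the only fixed solution.

The other solutions in $\Omega$ therefore form a compact set near which the involution acts freely. Near this set $\log\Phi_0$ defines a section of a vector bundle over the quotient manifold. Perturbing the section to be transverse shows that these solutions contribute an even number to the degree.

The degree is thus odd. A solution in $\Omega$ exists at $\tau=1$, and (3) applies to it.

*Step 4. A labelling which contradicts (1).* Choose an edge loop $\gamma=(v_0,v_1,\dots,v_k=v_0)$ in $L$ with $\varrho(\gamma)\ne1$.

Since $\dim L=2$ and $SU(2)$ is simply connected, there is a $\varrho$-equivariant Lipschitz map $\sigma:\widetilde L\to SU(2)$. For a path $c$ in $L$, put
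$$\operatorname{hol}(c)=\sigma(\tilde c(0))^{-1}\sigma(\tilde c(1)).$$
This is independent of the lift, multiplicative, and invariant under homotopy rel endpoints. It differs from 1 by $O(\operatorname{length}c)$, and $\operatorname{hol}(\gamma)\ne1$.

For a large integer $R$, let $p=v_0^R$, regarded as a vertex of $\widetilde X$. Radial projection to the link of $p$, followed by the folding $v^{\pm1}\mapsto v$ of that link onto $L$, gives a map
$$\psi:\widetilde X\setminus\{p\}\to L .$$
By the CAT(0) comparison of angles, $\psi$ takes a geodesic of bounded length at distance $d$ from $p$ to a path of length $O(1/d)$.

Define a labelling $A^\infty$ of the Cayley graph of $G$ as follows. An edge $(g,y)$ of height at most $B+B'$ receives the label $\operatorname{hol}\psi([g,gy])$, where $[g,gy]$ is the geodesic in $\widetilde X$. All other edges receive 1.

For large $R$ we have $|A^\infty-1|\le\eta_0$, since $\xi(p)=R$. Also $A^\infty(g,\rho)=1$ on cells of height at most $B'$, since the boundary of such a cell lies in a ball missing $p$.

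Let $w_i$ be the chosen word for $v_iv_{i+1}^{-1}$, and put
$$w_*=w_0^Rw_1^R\cdots w_{k-1}^R .$$
Adjacent generators commute, so $w_*=1$ in $G$. The path spelling $w_*$ from 1 has height at most $B$, and it passes through the vertices $pv_i^{-R+j}v_{i+1}^{-j}$ for $0\le j\le R$.

For large $R$, straightening each copy of $w_i$ is a homotopy avoiding $p$. The straightened path runs through the quarter-planes at $p$ spanned by $v_i^{-1}$ and $v_{i+1}^{-1}$, and $\psi$ maps it to $\gamma$. Therefore
$$A^\infty(1,w_*)=\operatorname{hol}(\gamma)\ne1 .$$

Now fix $R$. Write $w_*$ as a product of conjugates of the $r_i^{\pm1}$ and $s_l^{\pm1}$. Fix $T\ge B+B'$ so large that all the cells in this expression have height at most $T-B$.

For large $\lambda$, replace by 1 all labels of $A^\infty$ at distance more than $\lambda$ from $p$. Each cell is either unchanged or has all its labels within $O(1/\lambda)$ of 1. The new labelling thus has $\delta=O(1/\lambda)$, and it has finite support.

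By residual finiteness, choose $Q=G/(G_0\cap\ker\xi)$, with $G_0$ normal of finite index, so that a much larger ball injects into $Q$. Transfer the labelling to $Q$, extending it by 1. We obtain $A$ with
$$\eta\le\eta_0,\qquad\delta=O(1/\lambda),\qquad A(1,w_*)=\operatorname{hol}(\gamma).$$

Let $a$ be the solution given by Step 3. By (1),
$$|\operatorname{hol}(\gamma)-1|\le\operatorname{length}(w_*)\,u+|a(1,w_*)-1|=O(1/\lambda).$$
The implied constant is independent of $\lambda$. This is a contradiction for large $\lambda$. ∎

*Proof of Theorem 1.2.* Let $M$ be the boundary of a smooth regular neighbourhood of $X$ in $\mathbb R^{m+1}$. Then $\pi_1(M)=G$.

The complex $C(\widetilde X)$ has a basis indexed by the simplices of $L$, including the empty simplex, with
$$d[v_0,\dots,v_k]=\sum(-1)^j(v_j-1)[v_0,\dots,\widehat{v_j},\dots,v_k].$$
Let $h$ be a contraction of the augmented simplicial chain complex of $L$. Then $-(dh+hd)$ is the identity plus a matrix which is negative for $-\xi$.

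It follows that $C(\widetilde X)$ becomes contractible over the localization for $-\xi$, and that its dual becomes contractible over the localization for $\xi$. The automorphism $v\mapsto v^{-1}$ interchanges $\pm\xi$, so both statements hold for both signs. Poincaré–Lefschetz duality for the neighbourhood, with the exact sequence of the pair, shows that $\Sigma^{-1}C(\widetilde M)$ is contractible.

Let $f$ be a Morse function in the class $\xi$, and let $K$ be the skeleton constructed from it in section 4. By 2.1, over $\widehat\Lambda$ the complex of $K$ is equivalent to one with ranks $c_0(f),c_1(f),c_2(f)$. Likewise the complex of $(M,K)$ is equivalent to one concentrated in degrees at least 3, with rank $c_3(f)$ in degree 3. Acyclicity of $M$ gives
$$H_j(K;\widehat\Lambda)\cong H_{j+1}(M,K;\widehat\Lambda).$$
If either $c_2(f)$ or $c_3(f)$ were zero, then $H_*(K;\widehat\Lambda)$ would vanish, contrary to Proposition 5.1. Applying the same argument to $-f$ deals with the indices $m-2$ and $m-3$.

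For the remaining indices let $\Gamma=A_5^{20}$. This group needs three generators [Ha], whereas its integral augmentation ideal is generated by two elements [CGK]. Take a closed $m$-manifold with fundamental group $\mathbb Z*\Gamma$, and let $\xi$ be the projection to $\mathbb Z=\langle t\rangle$.

The augmentation ideal of $\mathbb Z*\Gamma$ is generated by $t-1$ and two other elements. By Schanuel's lemma, $C(\widetilde M)$ is equivalent to a finite free complex ending in the corresponding map $\Lambda^3\to\Lambda$. Eliminating $t-1$ gives $\mu_1(M,\pm\xi)\le2$.

On the other hand, the $k$-fold cyclic cover has fundamental group $\mathbb Z*\Gamma*\dots*\Gamma$, with $k$ copies of $\Gamma$. By Grushko's theorem this group needs $3k+1$ generators. Given a Morse function $f$ in the class $\pm\xi$, cut the cover along one lift of a regular level, as in Theorem 3.2. This gives a real-valued Morse function with $kc_1(f)+O(1)$ critical points of index 1. Hence $c_1(f)\ge3$. The index $m-1$ follows by Poincaré duality. ∎

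## References

[A] D. Asimov, *Round handles and non-singular Morse–Smale flows*, Ann. of Math. 102 (1975), 41–54.

[BB] M. Bestvina and N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997), 445–470.

[BBMN] L. Bartholdi, M. R. Bridson, R. Mikhailov and J. Nicholson, *Two-generator presentations with a relation gap*, arXiv:2610.23637.

[BGGL] J.-F. Barraud, A. Gadbled, R. Golovko and H. V. Lê, *Novikov fundamental group*, Int. Math. Res. Not. (2021).

[BNS] R. Bieri, W. D. Neumann and R. Strebel, *A geometric invariant of discrete groups*, Invent. Math. 90 (1987), 451–477.

[CGK] J. Cossey, K. W. Gruenberg and L. G. Kovács, *The presentation rank of a direct product of finite groups*, J. Algebra 28 (1974), 597–603.

[CR] O. Cornea and A. Ranicki, *Rigidity and gluing for Morse and Novikov complexes*, J. Eur. Math. Soc. 5 (2003), 343–394.

[D] M. Damian, *Formes fermées non singulières et propriétés de finitude des groupes*, Ann. Sci. École Norm. Sup. 33 (2000), 301–320.

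[F1] M. Farber, *Exactness of the Novikov inequalities*, Funct. Anal. Appl. 19 (1985), 40–48.

[F2] M. Farber, *Morse–Novikov critical point theory, Cohn localization and Dirichlet units*, Commun. Contemp. Math. 1 (1999), 467–495.

[FR] M. Farber and A. Ranicki, *The Morse–Novikov theory of circle-valued functions and noncommutative localization*, arXiv:math/9812122.

[GR] M. Gerstenhaber and O. S. Rothaus, *The solution of sets of equations in groups*, Proc. Nat. Acad. Sci. USA 48 (1962), 1531–1533.

[Ha] P. Hall, *The Eulerian functions of a group*, Quart. J. Math. 7 (1936), 134–151.

[Hu] B. Hu, *Whitehead groups of compact polyhedra with nonpositive curvature*, J. Differential Geom. 38 (1993), 501–517.

[L1] F. Laudenbach, *A proof of Reidemeister–Singer's theorem by Cerf's methods*, Ann. Fac. Sci. Toulouse Math. 23 (2014); arXiv:1202.1130.

[L2] F. Laudenbach, *A proof of Morse's theorem about the cancellation of critical points*, C. R. Math. Acad. Sci. Paris 351 (2013); arXiv:1307.2545.

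[La] F. Latour, *Existence de 1-formes fermées non singulières dans une classe de cohomologie de de Rham*, Publ. Math. IHÉS 80 (1994), 135–194.

[Mi] J. Milnor, *Lectures on the h-cobordism theorem*, Princeton University Press, 1965.

[N] S. P. Novikov, *Multivalued functions and functionals. An analogue of the Morse theory*, Soviet Math. Dokl. 24 (1981), 222–226.

[O] OpenAI, *A finitely generated counterexample to the Eilenberg–Ganea conjecture*, preprint, 2026, github.com/openai/math.

[P1] A. Pajitnov, *On the Novikov complex for rational Morse forms*, Ann. Fac. Sci. Toulouse Math. 4 (1995), 297–338.

[P2] A. Pajitnov, *Surgery on the Novikov complex*, K-Theory 10 (1996), 323–412.

[R] A. Ranicki, *The algebraic construction of the Novikov complex of a circle-valued Morse function*, Math. Ann. 322 (2002), 745–785.

[Sc1] D. Schütz, *Controlled connectivity of closed 1-forms*, Algebr. Geom. Topol. 2 (2002), 171–217.

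[Sc2] D. Schütz, *On the Whitehead group of Novikov rings associated to irrational homomorphisms*, J. Pure Appl. Algebra 208 (2007), 449–466.

[Sh] V. V. Sharko, *Functions on manifolds: algebraic and topological aspects*, Transl. Math. Monogr. 131, Amer. Math. Soc., 1993.

[W] C. T. C. Wall, *Geometrical connectivity I*, J. London Math. Soc. (2) 3 (1971), 597–604.
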